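# Weakly unstable embedded solitons in a second-harmonic-generating medium

Claude

*Autonomous unpublished manuscript*

**Abstract**

Single-humped embedded solitons (ESs) are usually expected to be linearly stable, and to suffer only from a slow, one-sided nonlinear instability. The most robust example reported in early work is the second-harmonic-generation (SHG) model with quadratic and Kerr nonlinearities and anomalous dispersion at both harmonics. We prove that the expectation fails in this very model. In a regime that includes the limit of large phase mismatch with fixed Kerr coefficients, we construct countably many branches of ESs and show that there are no others near the Kerr soliton. For an interval of ratios of the Kerr coefficients, including the usual equal and Hamiltonian choices, the fundamental ES has an unstable complex eigenvalue. At large mismatch so does every higher-order ES. The growth rate is found explicitly, with a relative error that remains small although the rate itself is exponentially small in the square root of the mismatch. The nonlinear instability is *two-sided*: it occurs for perturbations that raise, preserve or lower the power.

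## 1. Introduction

An embedded soliton is a localized wave whose frequency lies inside the continuous spectrum of linear waves. Such a wave would normally carry an oscillatory tail, and it is truly localized only at isolated parameter values, where the tail vanishes. The name was introduced in Ref. [1] for an optical medium with quadratic and cubic nonlinearities. Examples from optics and from water waves were drawn together by Champneys, Malomed, Yang and Kaup [2].

Much of the interest in ESs comes from their stability. According to Refs. [1,2], a fundamental (single-humped) ES is *semi-stable*: it is stable in the linear approximation, survives a small gain of power, and decays sub-exponentially after a small loss. The main new result of Ref. [2], obtained numerically, concerns the SHG model with anomalous dispersion at both harmonics. There the fundamental ES was found to be linearly stable, and its decay so slow that it was described as virtually stable. It was conjectured that, in general, fundamental ESs are linearly stable and higher-order ones are linearly unstable.

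Semi-stability was later described by formal amplitude equations [3,4], and fully stable ESs were found in another model [5]. For a lattice version of the SHG model, computations show oscillatory instabilities when the two dispersions have opposite signs, and stable ESs when they have the same sign [6].

Here we show that the first half of the conjecture is false in the model that motivated it, and we confirm the second half in that model at large mismatch. The mechanism is simple. Through the cross-Kerr term, the fundamental harmonic (FH) forms a potential well for the second harmonic (SH). The SH part of an ES is driven at a frequency inside the continuum, so every bound state of the well lies *below* it in energy. These bound states are negative-energy modes, and they can grow by emitting radiation.

Instability due to embedded modes of negative energy is well known in Hamiltonian systems [7,8]. It has been used for multi-humped vector solitons in Ref. [9] and by Yagasaki and Yamazoe [10], whose rigorous analysis is the closest to ours. Two further difficulties arise here. The SHG model is in general not Hamiltonian, so the sign of the effect has to be calculated. Moreover, at large mismatch both the existence condition and the growth rate are beyond all algebraic orders.

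Section 2 introduces the model. Section 3 constructs and classifies its ESs (Theorem 1). Section 4 derives the growth rate (Theorem 2 and Corollary 3). Section 5 treats the nonlinear instability (Theorem 6), and Section 6 discusses the scope of the results.

## 2. The physical model

### 2.1 A second-harmonic-generation system

The FH and SH amplitudes obey [1,2]

$$
\begin{aligned}
&iu_z+\tfrac12u_{tt}+u^*v+\gamma_1(|u|^2+2|v|^2)u=0,\\
&iv_z-\tfrac12\delta v_{tt}+qv+\tfrac12u^2+2\gamma_2(|v|^2+2|u|^2)v=0.
\end{aligned}\tag{1}
$$

We take $\delta<0$ and $\gamma_{1,2}>0$. A soliton with FH propagation constant $k>0$ is embedded when $q>2k$. Set

$$
x=\sqrt{2k}\,t,\quad s=kz,\quad u=\sqrt{2k/\gamma_1}\,e^{ikz}\phi,\quad v=\gamma_1^{-1}e^{2ikz}w,
$$

$$
d=-\delta,\qquad \rho=\gamma_2/\gamma_1,\qquad \eta=1/(\gamma_1k),\qquad \Omega=(q-2k)/k>0 .
$$

Then Eqs. (1) become

$$
\begin{aligned}
&i\phi_s+\phi_{xx}-\phi+2|\phi|^2\phi+\eta(\phi^*w+2|w|^2\phi)=0,\\
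&iw_s+dw_{xx}+\Omega w+\phi^2+8\rho|\phi|^2w+2\rho\eta|w|^2w=0.
\end{aligned}\tag{2}
$$

The power $\mathcal P=\int(|\phi|^2+\eta|w|^2)\,dx$ is conserved. The system is Hamiltonian for $\rho=1/2$, while the computations of Ref. [2] have $\rho=1$. Real stationary solutions satisfy

$$
\begin{aligned}
&\Phi''-\Phi+2\Phi^3+\eta(W+2W^2)\Phi=0,\\
&dW''+\Omega W+\Phi^2+8\rho\Phi^2W+2\rho\eta W^3=0.
\end{aligned}\tag{3}
$$

### 2.2 The Kerr-dominated regime

Our small parameters are

$$
\nu=\frac{\eta}{L}=\frac1{\gamma_1(q-k)},\qquad
\varepsilon=\frac{\eta}{\sqrt L}=\frac1{\gamma_1\sqrt{k(q-k)}},\qquad\text{where } L=1+\Omega .
$$

Note that $\nu\le\varepsilon$, and that $\eta$ itself need not be small. In particular, $\varepsilon\to0$ as $q\to\infty$ with the values $k=0.3$ and $\gamma_1=\gamma_2=0.05$ used in Fig. 3 of Ref. [2].

Write $S=\operatorname{sech}x$ and $T=\tanh x$, so that $(S^m)''=m^2S^m-m(m+1)S^{m+2}$. For an integer $n\ge1$, put

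$$
\ell=2n,\qquad d_n=\frac{8\rho}{\ell(\ell+1)} .
$$

At $\eta=0$ and $d=d_n$, Eqs. (3) are solved by $\Phi=S$ and $W=W_0=\sum_{j=1}^nw_j^0S^{2j}$, where

$$
w^0_1=-\frac1{\Omega+4d_n},\qquad
w^0_j=-\frac{d_n(\ell-2j+2)(\ell+2j-1)}{\Omega+4d_nj^2}\,w^0_{j-1}.\tag{4}
$$

The case $n=1$ is the fundamental state. The others are higher-order states: at $\Omega=0$, $1+8\rho W_0$ is the Legendre polynomial of degree $2n$ in $T$, so $W_0$ has ripples.

In Sections 3 and 4, the constants in $O(\cdot)$, $\lesssim$ and $\asymp$ may depend on $\rho$ and $n$, or on a stated interval of $d$. Unless we say otherwise, they do not depend on $\Omega$ or $\eta$.

## 3. Existence

The normal-form argument of Ref. [2] does not apply to Eqs. (3), as was noted there. We use expansions in powers of $S^2$ instead. Let

$$
\Sigma=\{x\in\mathbb C:\ |\operatorname{Im}x|\le\pi/2-L^{-1/2}\}.
$$

Since $|S(X+i\sigma)|^{-2}=\sinh^2X+\cos^2\sigma$, we have $|S|^2\le\pi^2L/4$ in $\Sigma$.

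**Theorem 1.** *Let $\rho>0$.*

*(i) For each $n\ge1$ there is $\nu_n>0$ such that, for all $\Omega>0$ and $0<\nu\le\nu_n$, Eqs. (3) have a real even ES at a value $d=d_n+O(\nu)$, which depends continuously on $\Omega$ and $\eta$. The profile is analytic near $\Sigma$, and in $\Sigma$*

$$
|\Phi-S|\lesssim\nu|S|,\qquad |W-W_0|\lesssim\nu|S|^2/L,\qquad |W|\lesssim|S|^2/L\lesssim1. \tag{5}
$$

*For $n=1$, both $\Phi$ and $-W$ are positive and single-humped on the real axis.*

*(ii) Given $0<d_-<d_+$, there are $c_0,\varepsilon_0>0$ with the following property. If $d\in[d_-,d_+]$, $\Omega>0$ and $\varepsilon\le\varepsilon_0$, then every real even ES with $|\Phi-S|\le c_0S$ on $\mathbb R$ is one of those in (i).*

### 3.1 A convergent series

Put $Y=S^2/L$, $\theta=Y\,d/dY$ and $\tau=1/L$, and seek $\Phi=Sg(Y)$, $W=Yh(Y)$. Equations (3) become

$$
\begin{aligned}
&4\tau Y^{-1}\theta(\theta+1)g-(2\theta+1)(2\theta+2)g+2g^3+\nu(h+2Yh^2)g=0,\\
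&[1-\tau+\tau d(2\theta+2)^2]h-dY(2\theta+2)(2\theta+3)h+g^2+8\rho Yg^2h+2\rho\nu Y^2h^3=0.
\end{aligned}\tag{6}
$$

These equations make sense for all $\tau\in[0,1]$, including the singular limit $\tau=0$.

Let $\mathcal A_m$ be the space of real series $\sum f_jY^j$ with norm $\sum(1+j)^m|f_j|R^j$, where $R\ge4$ is chosen below. The left side of Eqs. (6) is a polynomial map from $(g,h,d)\in\mathcal A_2\times\mathcal A_2\times\mathbb R$ to $\mathcal A_0\times\mathcal A_0$. At $\nu=0$ it vanishes at $(1,h^0,d_n)$, where $h^0=W_0/Y$. This is a polynomial of degree exactly $n-1$, continuous in $\tau\in[0,1]$.

We show that the derivative at this point is invertible. It is block triangular. The $g$-block has the coefficients

$$
4\tau(j+1)(j+2)\dot g_{j+1}-2(2j-1)(j+2)\dot g_j,\qquad j\ge0 .
$$

The diagonal part is an isomorphism from $\mathcal A_2$ to $\mathcal A_0$. The other part has relative norm at most $4/(3R)<1$, so the block is invertible.

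For the $(h,d)$-block we must solve

$$
A_j\dot h_j+B_j\dot h_{j-1}+C_j\dot d=F_j,\qquad j\ge0,\quad \dot h_{-1}=0,
$$

where

$$
A_j=1-\tau+\tau d_n(2j+2)^2>0,\qquad B_j=d_n(\ell-2j)(\ell+2j+1).
$$

Here $C_j=0$ for $j>n$, and $C_n=-\ell(\ell+1)h^0_{n-1}\ne0$. Choose $R$ so large that $A_j\le\frac12R|B_{j+1}|$ for all $j>n$ and all $\tau$. We then solve in three stages.

1. The rows $j>n$, written as $\dot h_{j-1}=(F_j-A_j\dot h_j)/B_j$, define a contraction in the norm $\sum_{j\ge n}|B_{j+1}\dot h_j|R^j$. This norm is equivalent to that of $\mathcal A_2$, and so all $\dot h_j$ with $j\ge n$ are determined.
2. Since $B_n=0$, row $n$ determines $\dot d$.
3. The rows $j<n$ determine $\dot h_0,\dots,\dot h_{n-1}$ in turn.

The implicit function theorem, applied uniformly for $\tau\in[0,1]$, gives a solution $(g,h,d)=(1,h^0,d_n)+O(\nu)$. Because $|Y|\le\pi^2/4<R$ in $\Sigma$, the bounds (5) follow.

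For $n=1$, $h^0$ is a negative constant. Hence $\sqrt Yg$ and $-Yh$ are positive and increasing for $0<Y\le1$ when $\nu$ is small. This proves (i).

### 3.2 Absence of other solitons

Let $\omega^2=\Omega/d$, so that $L\asymp1+\omega^2$. Consider Eqs. (3) for $x\ge0$, with

$$
\Phi'(0)=0,\qquad|\Phi-S|\le c_0S,\qquad W(+\infty)=0. \tag{7}
$$

The ESs in (ii) are the solutions of this problem for which also $W'(0)=0$.

*Uniqueness.* The function $E=(dW'^2+\Omega W^2+\rho\eta W^4)^{1/2}$ vanishes at infinity and satisfies $|E'|\lesssim S^2(1+|W|)$. Therefore

$$
|W(x)|\lesssim\int_x^\infty(x'-x)S^2(1+|W|)\,dx' .
$$

Gronwall's inequality gives $|W|\lesssim1$. It follows that $E\lesssim S^2$, and then that $|W|\lesssim S^2/\sqrt L$.

Let $(\Delta\Phi,\Delta W)$ be the difference of two solutions, and set $A=\sup|\Delta\Phi/S|$. Then

$$
\Delta W''+\omega^2\Delta W=O\big(S^2(A+|\Delta W|)\big).
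$$

Integrate from infinity, using $|\sin\omega x|/\omega\lesssim(1+x)/\sqrt L$. Gronwall's inequality now gives $|\Delta W|\lesssim AS^2/\sqrt L$. Consequently

$$
(\partial_x^2-1+6S^2)\Delta\Phi=O\big((c_0+\varepsilon)AS^3\big).
$$

The kernel of the operator on the left is spanned by the odd function $S'$. With the Neumann condition, variation of constants therefore gives $A\lesssim(c_0+\varepsilon)A$. Thus (7) has at most one solution when $c_0$ and $\varepsilon$ are small.

*Construction.* Hold $\omega$ and $\eta$ fixed, and let $d$ vary in a fixed complex neighbourhood of $[d_-,d_+]$. Seek

$$
\Phi=S(1+G),\qquad G=\sum_{j\ge0}G_jy^j,\qquad W=\sum_{j\ge1}w_jy^j,\qquad y=S^2 .
$$

Writing $[\cdot]_j$ for the coefficient of $y^j$, Eqs. (3) read

$$
2(2j-1)(j+2)G_j-4(j+1)(j+2)G_{j+1}=[6G^2+2G^3]_j+\eta[(W+2W^2)(1+G)]_{j+1},\tag{8}
$$

$$
\begin{aligned}
(4j^2+\omega^2)w_j-\Big[(2j-2)(2j-1)-\frac{8\rho}d\Big]w_{j-1}
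={}&-\frac1d\big[(1+G)^2+8\rho(2G+G^2)W\big]_{j-1}\\
&-\frac{2\rho\eta}d[W^3]_j .
\end{aligned}\tag{9}
$$

We use the weights and the norm

$$
m_j=\prod_{p=1}^j\frac{4p^2}{4p^2+\omega^2},\qquad \|f\|=\sup_j\frac{(1+j)^{3/2}|f_j|}{m_j}.
$$

The factors in $m_j$ increase with $p$, so $m_jm_p\le m_{j+p}$. Hence $\|f\tilde f\|\lesssim\|f\|\,\|\tilde f\|$, uniformly in $\omega$.

Solve Eq. (8) backwards from $j=\infty$. The products of the multipliers $2(j+1)/(2j-1)$ between indices $j$ and $p$ are $O\big(((1+p)/(1+j))^{3/2}\big)$. This gives

$$
\frac{(1+j)^{3/2}|G_j|}{m_j}\lesssim\sum_{p>j}\left(\frac{\|6G^2+2G^3\|}{p^2}+\frac{\eta\,\|(W+2W^2)(1+G)\|}{4p^2+\omega^2}\right). \tag{10}
$$

Solve Eq. (9) forwards. In terms of $\hat w_j=j^{3/2}w_j/m_j$, it takes the form $\hat w_j=\kappa_j\hat w_{j-1}+e_j$, with $\hat w_1=e_1$ and

$$
\kappa_j=\frac{(2j-2)(2j-1)-8\rho/d}{4j^2}\Big(\frac j{j-1}\Big)^{3/2}=1+O(j^{-2}),\qquad j\ge2 .
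$$

The constant term of the source contributes $-1/(4d)$ to $e_1$. The remaining contributions to $e_j$ are bounded by a constant times

$$
\frac{\|(2G+G^2)(1+8\rho W)\|}{j^2}+\frac{\eta\|W^3\|}{4j^2+\omega^2}.
$$

Now $\sum_{j\ge1}\eta/(4j^2+\omega^2)\lesssim\varepsilon$. The two solution formulas therefore map a set $\|G\|\le C\varepsilon$, $\|W\|\le C'$ into itself. The same estimates for differences show that they contract it in the norm $\|G\|+\sqrt\varepsilon\|W\|$.

The fixed point is analytic in $d$. By (10), $j^{3/2}G_j\to0$, while

$$
\hat w_j\to\mathcal C(d)=-\frac1{4d}\prod_{j\ge2}\kappa_j+O(\varepsilon). \tag{11}
$$

We have $d/dx=-2y\sqrt{1-y}\,d/dy$, and $\sqrt{1-y}\sum j^{-1/2}y^j\to\sqrt\pi$ as $y\to1^-$. Hence

$$
\Phi'(0)=0,\qquad W'(0)=-2\sqrt\pi\,m_\infty\,\mathcal C(d),\qquad m_\infty=\lim m_j>0 .
$$

For real $d$ and small $\varepsilon$, this is the unique solution of (7). It is an ES exactly when $\mathcal C(d)=0$.

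*Counting.* The product in (11) does not depend on $\omega$. Its zeros are the numbers $d_n$, and they are simple. By Rouché's theorem, on a slightly enlarged interval $\mathcal C$ has exactly one zero near each $d_n$ and no others.

Take an ES as in (ii), with $d$ near $d_n$. By continuity, the $n$th branch of (i), at the same $\eta$, has a member with parameters $(\Omega',d')$ such that $\Omega'\in[\Omega/2,2\Omega]$ and $\Omega'/d'=\omega^2$. This member satisfies (7), so $d$ and $d'$ are zeros of the same function $\mathcal C$. Thus $d'=d$ and $\Omega'=\Omega$, and the two solitons coincide. This proves (ii). ∎

## 4. Stability

The function $\chi=S^\ell$ is the lowest bound state of the well seen by the SH. Its frequency relative to the soliton is $\lambda_0$, and it radiates FH waves with wavenumber $\xi_0$, where

$$
\lambda_0=\Omega+d_n\ell^2,\qquad\xi_0=\sqrt{\lambda_0-1}.
$$

Define $I_m(\xi)=\int e^{i\xi x}S^m\,dx$. Then

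$$
I_1=\frac{\pi}{\cosh(\pi\xi/2)},\qquad I_{m+2}=\frac{m^2+\xi^2}{m(m+1)}\,I_m. \tag{12}
$$

Define also the following bounded rational function of $\Omega\ge0$:

$$
r_n=\frac{\lambda_0}{\Omega+4d_n}\sum_{j=1}^n(-d_n)^{j-1}\frac{n+j}{n+j+1}\prod_{p=2}^j\frac{(n-p+1)\,[(2n+2p-1)^2+\xi_0^2]}{(n+p)(\Omega+4d_np^2)}. \tag{13}
$$

**Theorem 2.** *Let $3/16<\rho\le3/2$ and $n\ge1$. There is $\varepsilon_n>0$ such that, for all $\Omega>0$ and $0<\varepsilon\le\varepsilon_n$, the linearization of Eqs. (2) about the $n$th ES has an even outgoing mode with complex frequency $\lambda=\lambda_0+O(\varepsilon)$ and*

$$
\operatorname{Im}\lambda=\frac{\eta\,I_{\ell+3}(\xi_0)^2}{\xi_0\lambda_0^2\int\chi^2dx}\Big[(1-2r_n)(1-4\rho r_n)+O(\varepsilon)\Big]. \tag{14}
$$

*If $\operatorname{Im}\lambda>0$, the mode is exponentially localized and grows like $\exp(kz\operatorname{Im}\lambda)$.*

**Corollary 3.** *Let $3/8<\rho\le3/2$.*

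*(a) For small $\varepsilon$, uniformly in $q>2k$, the fundamental ES is linearly unstable. It has a mode with growth rate*

$$
k\operatorname{Im}\lambda=\frac{\pi^2(8\rho-3)}{6912\,\gamma_1}\,\frac{(\xi_0^2+9)^2}{\xi_0\cosh^2(\pi\xi_0/2)}\,[1+O(\varepsilon)],\qquad \xi_0^2=\frac qk-3+\frac{16\rho}3. \tag{15}
$$

*(b) For each $n\ge2$ there is $\Omega_n$ such that the $n$th ES is linearly unstable for small $\varepsilon$, uniformly in $\Omega\ge\Omega_n$.*

*(c) If $\rho=1/2$, then for each fixed $\Omega>0$, with at most $n-1$ exceptions, the $n$th ES is linearly unstable for small $\varepsilon$.*

In particular, if $k$ and $\gamma_{1,2}$ are fixed and $q$ is large, *every* ES covered by Theorem 1(ii) is unstable.

### 4.1 The linearized system

Substitute

$$
\phi=\Phi+\eta\,(be^{-i\lambda s}+a^*e^{i\lambda^*s}),\qquad w=W+fe^{-i\lambda s}+c^*e^{i\lambda^*s}
$$

into Eqs. (2) and linearize. Write $\lambda=\Omega+d(\ell^2+\mu)$, and let

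$$
\xi^2=\lambda-1,\qquad\vartheta^2=\lambda+1,\qquad\zeta^2=(\Omega+\lambda)/d,
$$

all roots having positive real part. For $P=(a,b)^{\mathsf T}$ and $Q=(c,f)^{\mathsf T}$ we obtain

$$
P''+M_0P=-(M_1P+K_\alpha Q),\qquad Q''+N_0Q=-F,\qquad F=N_1Q+\frac{2\eta}dK_{\alpha'}P, \tag{16}
$$

with $(\alpha,\alpha')=(2,4\rho)$. The matrices are

$$
M_0=\begin{pmatrix}4S^2-\vartheta^2&2S^2\\2S^2&4S^2+\xi^2\end{pmatrix},\qquad
N_0=\begin{pmatrix}-\ell^2-\mu&0\\0&\zeta^2\end{pmatrix}+\ell(\ell+1)S^2\,\mathbb I,
$$

$$
M_1=(\Phi^2-S^2)\begin{pmatrix}4&2\\2&4\end{pmatrix}+\eta\begin{pmatrix}2W^2&W\\W&2W^2\end{pmatrix},\qquad
K_\alpha=\Phi\,\mathbb I+\alpha\Phi W\begin{pmatrix}1&1\\1&1\end{pmatrix},
$$

$$
N_1=\Big[\frac{8\rho}d\Phi^2-\ell(\ell+1)S^2\Big]\mathbb I+\frac{\rho\eta}dW^2\begin{pmatrix}4&2\\2&4\end{pmatrix}.
$$

All of them are symmetric, so the adjoint system is (16) with $\alpha$ and $\alpha'$ interchanged. We treat both systems at once. By (5),

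$$
|M_1|+|N_1|\lesssim\nu|S|^2,\qquad|K_\alpha|+|K_{\alpha'}|\lesssim|S|\qquad\text{in }\Sigma. \tag{17}
$$

Since $d_n\ell^2\ge16\rho/3>1$, we can fix $\mu_0>0$ so that the following holds for $|\mu|\le\mu_0$ and small $\nu$. The real parts of $\xi,\vartheta,\zeta$ are comparable to $\sqrt L$, with $\operatorname{Re}\vartheta>1$, and $|\operatorname{Im}\xi|,|\operatorname{Im}\zeta|\le1/8$.

### 4.2 An outgoing mode

Put

$$
U_\kappa=e^{i\kappa x}\big(S^2,(\kappa+iT)^2\big)^{\mathsf T},\qquad V_\kappa=e^{i\kappa x}\big((\kappa+iT)^2,S^2\big)^{\mathsf T}.
$$

Substitution shows that $U_{\pm\xi}$ and $V_{\pm i\vartheta}$ solve $P''+M_0P=0$. These are the known radiation modes of the Kerr soliton [11]. The Wronskians of the two pairs are $2i\xi\lambda^2$ and $-2\vartheta\lambda^2$. The mixed Wronskians vanish, since they are constant and decay at one end of the line. Hence the outgoing Green's kernel is

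$$
\mathcal G(x,x')=\frac{U_\xi(x)U_{-\xi}(x')^{\mathsf T}}{2i\xi\lambda^2}-\frac{V_{i\vartheta}(x)V_{-i\vartheta}(x')^{\mathsf T}}{2\vartheta\lambda^2},\qquad x>x',
$$

extended by $\mathcal G(x,x')=\mathcal G(x',x)^{\mathsf T}$.

The homogeneous equation for $f$ has the solutions $J_{\pm\zeta}=(\partial_x-\ell T)\cdots(\partial_x-T)e^{\pm i\zeta x}$. Its outgoing kernel is symmetric and is given by

$$
\mathcal G_0(x,x')=\frac{J_\zeta(x)J_{-\zeta}(x')}{2i\zeta\prod_{p=1}^\ell(p^2+\zeta^2)},\qquad x>x'.
$$

The function $e^{-i\zeta x}J_\zeta$ is a polynomial of degree $\ell$ in $(\zeta,T)$, and $|S|^2,|T|^2\lesssim L$ in $\Sigma$. Therefore, for $x$ and $x'$ on the same horizontal line in $\Sigma$,

$$
|\mathcal G|+|\mathcal G_0|\lesssim L^{-1/2}e^{|x-x'|/8}. \tag{18}
$$

We call a solution of (16) *outgoing* if $c$ decays and

$$
P=-\mathcal G(M_1P+K_\alpha Q),\qquad f=-\mathcal G_0F_2. \tag{19}
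$$

**Lemma 4.** *For some $\mu=O(\varepsilon)$ there is an even outgoing solution such that, on the real axis,*

$$
|P|\lesssim L^{-1/2}e^{|x|/8},\qquad|f|\lesssim\nu e^{|x|/8},\qquad|c-\chi|+|(c-\chi)'|\lesssim\varepsilon e^{-|x|/2}.
$$

*Proof.* Let $H=\partial_x^2-\ell^2+\ell(\ell+1)S^2$, and let $\Pi$ be the orthogonal projection off its kernel, which is spanned by $\chi$. The reduced inverse $H^{-1}\Pi$ is bounded in the norm $\sup e^{|x|/2}|\cdot|$. Writing $c=\chi+c_1$ with $\int\chi c_1=0$, the equation for $c$ splits into

$$
c_1=H^{-1}\Pi(\mu c_1-F_1),\qquad\mu\int\chi^2=\int\chi F_1. \tag{20}
$$

Measure $\sqrt LP$ and $f$ in the norm $\sup e^{-|x|/8}|\cdot|$, and $c$ in the norm above. By (17) and (18), Eqs. (19) and the first equation of (20) form a linear system with the following coupling sizes:

- the coupling of $Q$ into $\sqrt LP$ is $O(1)$;
- the couplings into $f$ are $O(\nu)$;
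- all remaining couplings are $O(\varepsilon+\mu_0)$.

The Neumann series therefore converges, after reducing $\mu_0$ if necessary. Its sum is even and analytic in $\mu$. It obeys the stated bounds on $P$, $f$ and $c_1$, and $F_1=O(\varepsilon e^{-|x|/2})$.

Rouché's theorem gives a root $\mu=O(\varepsilon)$ of the second equation of (20). The bound on $c_1'$ follows by interpolation between $c_1$ and $c_1''$. ∎

The sources in (19) decay like $e^{-7|x|/8}$. The explicit kernels then show that, for $x\ge0$,

$$
a=O(L^{-1/2}e^{-x/2}),\quad b=\beta_1e^{i\xi x}+O(L^{-1/2}e^{-x/2}),\quad f=\beta_2e^{i\zeta x}+O(\nu e^{-x/2}). \tag{21}
$$

These expansions may be differentiated, with constants depending on $L$. Since the sources are even, the amplitudes are

$$
\beta_1=-\frac{(\xi+i)^2}{2i\xi\lambda^2}\int U_\xi\cdot(M_1P+K_\alpha Q)\,dx,\qquad
\beta_2=-\frac{\prod_p(i\zeta-p)}{2i\zeta\prod_p(p^2+\zeta^2)}\int J_\zeta F_2\,dx, \tag{22}
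$$

where the dot product is bilinear. In particular, $\beta_1=O(L^{-1/2})$ and $\beta_2=O(\nu)$.

If $\operatorname{Im}\lambda>0$, then $\operatorname{Im}\xi$ and $\operatorname{Im}\zeta$ are positive, and the mode is exponentially localized.

### 4.3 A flux identity

The estimate $\mu=O(\varepsilon)$ says nothing about the sign of $\operatorname{Im}\lambda$, so we need an exact formula. Let tildes mark a solution of the adjoint system at frequency $\tilde\lambda$, with tails of the form (21). Equations (16) give

$$
\Big[\tfrac{2\eta}d(\tilde P\cdot P'-\tilde P'\cdot P)+\tilde Q\cdot Q'-\tilde Q'\cdot Q\Big]'=\frac{\lambda-\tilde\lambda}d\,\big[\tilde cc-\tilde ff+2\eta(\tilde aa-\tilde bb)\big].
$$

Subtract from each side the corresponding expression for the pure exponential tails, and integrate over $x>0$. The bracket on the left vanishes at $x=0$ by evenness. We obtain

$$
2i\eta(\xi-\tilde\xi)\beta_1\tilde\beta_1+id(\zeta-\tilde\zeta)\beta_2\tilde\beta_2=(\lambda-\tilde\lambda)\,\mathcal N, \tag{23}
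$$

where

$$
\mathcal N=\int_0^\infty\Big[\tilde cc-\big(\tilde ff-\beta_2\tilde\beta_2e^{i(\zeta+\tilde\zeta)x}\big)+2\eta\big(\tilde aa-\tilde bb+\beta_1\tilde\beta_1e^{i(\xi+\tilde\xi)x}\big)\Big]dx .
$$

By Lemma 4 and (21), $\mathcal N=\frac12\int_{\mathbb R}\chi^2+O(\varepsilon)$.

First apply (23) to the adjoint mode supplied by Lemma 4. Since $\xi-\tilde\xi=(\lambda-\tilde\lambda)/(\xi+\tilde\xi)$, and similarly for $\zeta$, the left side is $(\lambda-\tilde\lambda)O(\varepsilon)$. Hence $\tilde\lambda=\lambda$.

Next apply (23) to the complex conjugate of that mode. It solves the adjoint system at $\lambda^*$, with wavenumbers $-\xi^*$ and $-\zeta^*$. This yields

$$
\Big[\tfrac12\int\chi^2+O(\varepsilon)\Big]\operatorname{Im}\lambda=2\eta\operatorname{Re}\xi\;\beta_1\tilde\beta_1^*+d\operatorname{Re}\zeta\;\beta_2\tilde\beta_2^*. \tag{24}
$$

The error here is purely relative. It remains to find the exponentially small amplitudes.

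### 4.4 Continuation into the complex strip

For $x=X+i\sigma\in\Sigma$, put $D=\cos\sigma\gtrsim L^{-1/2}$. Then $|S|\lesssim e^{-|X|}/D$, and

$$
\int|S|^me^{|X|/4}\,dX\lesssim D^{-1/4},\ D^{-1},\ D^{-2}\qquad\text{for }m=1,2,3\text{ respectively}. \tag{25}
$$

Define the following norms, with suprema taken over $\Sigma$:

$$
\|P\|=\sup\sqrt L\,D^{\ell+1/4}e^{-|X|/8}|P|,\quad\|f\|=\sup D^\ell e^{-|X|/8}|f|,\quad\|c\|=\sup D^\ell e^{|X|/2}|c|.
$$

**Lemma 5.** *The mode of Lemma 4 is analytic in $\Sigma$, and satisfies $\|P\|\lesssim1$, $\|f\|\lesssim\nu L^{1/4}$ and $\|c-\chi\|\lesssim\varepsilon$.*

*Proof.* The coefficients of (16) are analytic and bounded in $\Sigma$. Integration along vertical segments continues the solution and shows that it is $O(e^{|X|/8})$, with a constant depending on $L$. The scalar equation $(H-\mu)c=-F_1$ then gives $c=O(e^{-|X|/2})$ in the same way. Thus all three norms are finite.

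Equations (19) hold on every horizontal line in $\Sigma$. Indeed, their right sides are analytic in $x$ by Cauchy's theorem, and they agree with the left sides on the real axis.

Let $\mathcal M=\|P\|+\|f\|+\|c\|$. Estimates (17), (18) and (25) give

$$
\|P\|\lesssim\nu\|P\|+\|c\|+\|f\|,\qquad\|f\|\lesssim\nu L^{1/4}\mathcal M. \tag{26}
$$

For $c_1=c-\chi$ we integrate vertically instead. We have $Hc_1=\mu c-F_1$. Since $\nu D^{-1/2}\lesssim\varepsilon$,

$$
|\mu c-F_1|\lesssim\varepsilon\mathcal M e^{-|X|/2}D^{-\ell-3/2}.
$$

At fixed $X$ it follows that

$$
|\partial_\sigma^2c_1|\le[\ell^2+\ell(\ell+1)\sec^2\sigma]\,|c_1|+C\varepsilon\mathcal Me^{-|X|/2}\sec^{\ell+3/2}\sigma .
$$

For $\sigma\ge0$, take the comparison function

$$
Z=e^{2\ell\sigma}\big(2\sec^\ell\sigma-\sec^{\ell-1/2}\sigma\big).
$$

The bracket is increasing and is at least $\sec^\ell\sigma$. Using $(\sec^m)''=m(m+1)\sec^{m+2}-m^2\sec^m$, one finds

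$$
Z''\ge[\ell^2+\ell(\ell+1)\sec^2\sigma]Z+\sec^{\ell+3/2}\sigma,\qquad Z(0)=1,\quad Z'(0)=2\ell .
$$

Comparison of the corresponding Volterra inequalities, with initial data from Lemma 4, gives

$$
|c_1|\lesssim\varepsilon(1+\mathcal M)e^{-|X|/2}Z(|\sigma|).
$$

As $Z\lesssim D^{-\ell}$, this means that $\|c_1\|\lesssim\varepsilon(1+\mathcal M)$. Together with (26), $\|\chi\|\lesssim1$ and $\nu L^{1/4}\le\varepsilon$, it yields $\mathcal M\lesssim1$. The lemma follows. ∎

### 4.5 The radiation amplitudes

Move the contours in (22) to the upper edge of $\Sigma$, where $D\asymp L^{-1/2}$. Since $\xi-\xi_0=O(\varepsilon)$, on this line

$$
|e^{i\xi x}|\lesssim e^{-\pi\xi_0/2}e^{|X|/8}.
$$

By (12), the natural scale of the first integral is

$$
I:=I_{\ell+3}(\xi_0)\asymp L^{1+\ell/2}e^{-\pi\xi_0/2}.
$$

We estimate its parts using Lemma 5 and (25).

- The term containing $M_1P$ is $O(\nu L^{1/8}I)$.
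- The coefficient of $f$ is $e^{i\xi x}O(L|S|)$, so this term is $O(\nu L^{3/8}I)$.
- The coefficient of $c$ is $e^{i\xi x}\Phi\{S^2+\alpha W[S^2+(\xi+iT)^2]\}=e^{i\xi x}O(|S|^3)$. Replacing $(\Phi,W,c,\xi)$ by $(S,W_0,\chi,\xi_0)$ changes this term by $O(\varepsilon I)$.

Each of these errors is $O(\varepsilon I)$. The first integral in (22) therefore equals $\Theta_\alpha+O(\varepsilon I)$, where, back on the real axis,

$$
\Theta_\alpha=\int e^{i\xi_0x}S^{\ell+1}\big\{S^2+\alpha W_0[S^2+(\xi_0+iT)^2]\big\}\,dx .
$$

Integration by parts gives $\int e^{i\xi x}S^mT\,dx=i\xi I_m/m$. Together with (12), this implies

$$
\int e^{i\xi x}S^m[S^2+(\xi+iT)^2]\,dx=(1+\xi^2)\,\frac{m-1}{m+1}\,I_m .
$$

Inserting (4), we obtain

$$
\Theta_\alpha=I+\alpha\lambda_0\sum_{j=1}^nw_j^0\,\frac{n+j}{n+j+1}\,I_{\ell+2j+1}(\xi_0)=I\,(1-\alpha r_n),
$$

with $r_n$ as in (13). Taking $\alpha=2$ for the mode and $\alpha=4\rho$ for its adjoint gives

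$$
\beta_1\tilde\beta_1^*=\frac{I^2}{4\xi_0^2\lambda_0^2}\big[(1-2r_n)(1-4\rho r_n)+O(\varepsilon)\big]. \tag{27}
$$

For the SH radiation, $\zeta=\zeta_0+O(\varepsilon)$, where $\zeta_0^2=2\Omega/d_n+\ell^2$. The same contour shift gives

$$
|\beta_2|+|\tilde\beta_2|\lesssim\varepsilon L^{\ell/2-1/4}e^{-\pi\zeta_0/2}.
$$

The last term of (24) is thus $O(\varepsilon^2L^\ell e^{-\pi\zeta_0})$, whereas the prefactor in (14) is comparable to $\varepsilon L^\ell e^{-\pi\xi_0}$.

The assumption $\rho\le3/2$ ensures that $d_n\le2$, and hence that $\xi_0\le\zeta_0+\ell$. The last term of (24) can therefore be absorbed in the error. Equations (24) and (27) now give (14), and Theorem 2 is proved. ∎

### 4.6 The sign of the growth rate

For $n=1$, Eq. (13) gives $r_1=2/3$ for every $\Omega$. Hence

$$
(1-2r_1)(1-4\rho r_1)=\frac{8\rho-3}9,\qquad\int\chi^2=\frac43,\qquad I_5(\xi_0)=\frac{\pi\lambda_0(\xi_0^2+9)}{24\cosh(\pi\xi_0/2)} .
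$$

With $k\eta=1/\gamma_1$, this proves Corollary 3(a).

For $n\ge2$, as $\Omega\to\infty$, $r_n$ tends to $\sum_{j=1}^n(-1)^{j-1}t_j$, where

$$
t_1=\frac{n+1}{n+2},\qquad\frac{t_j}{t_{j-1}}=d_n\frac{(n-j+1)(n+j)}{(n+j)^2-1}\le d_n\le\frac35 .
$$

The terms decrease, so the limit is at least

$$
t_1-t_2=\frac{n+1}{n+2}-\frac{4\rho(n-1)}{n(2n+1)(n+3)}\ge\frac34-\frac{2\rho}{25}.
$$

For $3/8<\rho\le3/2$, the last expression exceeds both $1/2$ and $1/(4\rho)$. Both factors in (14) are then negative and bounded away from zero at large $\Omega$, which proves (b).

For $\rho=1/2$, the product in (14) is $(1-2r_n)^2$. Since $\lambda_0=\Omega+4d_nn^2$, the function $r_n$ is a ratio of polynomials in $\Omega$ of degree at most $n-1$. Its limit is not $1/2$, so $1-2r_n$ has at most $n-1$ zeros. This proves (c). ∎

## 5. Two-sided instability

Semi-stability would require small perturbations that raise the power to be harmless. We now show that they need not be. In this section, constants may depend on the soliton $\Psi=(\Phi,W)$. Its *orbit* is the set of all $(e^{i\varphi}\Phi(\cdot-x_0),\,e^{2i\varphi}W(\cdot-x_0))$.

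**Theorem 6.** *Let $\Psi$ be any of the unstable ESs of Corollary 3. There are $c_*,C>0$ such that, for every small $\varrho_0>0$, there exist three initial data within $C\varrho_0$ of $\Psi$ in $H^1$ with the following properties. Their powers are respectively larger than, equal to and smaller than $\mathcal P(\Psi)$. Each resulting solution of Eqs. (2) is at $H^1$-distance at least $c_*$ from the orbit of $\Psi$ at some $s\le C\log(1/\varrho_0)$.*

*Proof.* We use Grenier's method of high-order approximate solutions [12]. A perturbation $\psi$ obeys

$$
\psi_s=\mathcal L\psi+\mathcal R(\psi),
$$

where $\mathcal R$ consists of bounded quadratic and cubic terms on $H^1$. The operator $\mathcal L$ is the generator of a unitary group plus a bounded, relatively compact term. Thus its spectrum in the open right half-plane consists of eigenvalues, whose real parts have a finite positive supremum.

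Choose an eigenvalue $\Lambda$ whose real part $\varkappa$ exceeds half of this supremum. Let $\psi_{10}$ be an eigenfunction, taken real if $\Lambda$ is real, and let $\psi_{01}$ be its conjugate. For $j+p\ge2$, the number $j\Lambda+p\Lambda^*$ lies in the resolvent set. We can therefore determine recursively a real approximate solution

$$
\psi^{\rm app}=\sum_{1\le j+p\le N}\varrho_0^{j+p}e^{(j\Lambda+p\Lambda^*)s}\psi_{jp}.
$$

Its residual is $O(\varrho^{N+1})$ as long as $\varrho(s)=\varrho_0e^{\varkappa s}\le1$.

The exact equation conserves power, and $\psi^{\rm app}\to0$ as $s\to-\infty$. Hence

$$
\mathcal P(\Psi+\psi^{\rm app}(0))=\mathcal P(\Psi)+O(\varrho_0^{N+1}).
$$

Multiplying $\Psi+\psi^{\rm app}(0)$ by factors $1+O(\varrho_0^{N+1})$, we obtain data with powers $\mathcal P(\Psi)$ and $\mathcal P(\Psi)\pm\varrho_0^{N+1}$.

Let $C_0$ be a Lipschitz constant, on the unit ball of $H^1$, for all terms other than the unitary generator. It does not depend on $N$, so we may take $(N+1)\varkappa>C_0$. Duhamel's formula and Gronwall's inequality give

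$$
\|\psi-\psi^{\rm app}\|_{H^1}\lesssim\varrho^{N+1}
$$

until $\varrho$ reaches a small value $\varrho_*$ that is independent of $\varrho_0$. At that moment $\psi=\varrho_*\psi_*+O(\varrho_*^2)$. Here $\psi_*$ has norm bounded above and below, and lies in the real invariant subspace generated by $\psi_{10}$.

The operator $\mathcal L$ is invertible on this subspace, while it vanishes on the tangent plane to the orbit at $\Psi$. The two subspaces therefore meet only at zero. Points of the orbit within $O(\varrho_*)$ of $\Psi$ lie within $O(\varrho_*^2)$ of the tangent plane. The distance from $\Psi+\psi$ to the orbit is thus at least a constant times $\varrho_*$, provided $\varrho_*$ is small enough. ∎

## 6. Conclusion

We have constructed and classified the ESs near the Kerr soliton in the SHG model with anomalous dispersion at both harmonics, uniformly up to infinite mismatch. For $3/8<\gamma_2/\gamma_1\le3/2$ and small $\varepsilon$, the fundamental ES is neither linearly stable nor semi-stable. For equal Kerr coefficients, and *any* fixed $k>0$ and $\gamma_1>0$, the fundamental branch tends to $\delta=-4/3$ as $q\to\infty$. Its unstable mode has the growth rate

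$$
\frac{5\pi^2}{1728\,\gamma_1}\Big(\frac qk\Big)^{3/2}e^{-\pi\sqrt{q/k}}\,[1+o(1)].
$$

Such a slow instability is easily missed in a simulation, and it suggests that the virtual stability seen in Ref. [2] is metastability.

Several ingredients have precedents. At fixed $q/k$, the persistence of the solutions (4) is a regular perturbation problem, of the kind treated by the Melnikov method of Yagasaki and Wagenknecht [13]. What Theorem 1 adds is uniformity through the singular limit. Beyond-all-orders selection of ESs has been studied for other equations in Refs. [14–16]. The link between a vanishing tail and the convergence of a formal series appears in Ref. [16], and is close in spirit to Section 3. Shifting contours towards a complex singularity is standard in this field [17]. The principal new results are the instability of the fundamental ES and the uniform formula (14).

Some questions remain open. The particular soliton simulated in Ref. [2] has $\varepsilon\approx15$ and lies outside our estimates. We have not proved that the curves computed there connect to our branches, or that the instability persists along their whole length. For $3/16<\rho<3/8$, Eq. (14) shows that the mode studied here is damped on the fundamental branch, but we make no claim about the rest of the spectrum. The case of opposite dispersions, $\delta>0$, is not addressed.
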